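\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\scg}{\mathscr G}

\begin{document}
\title[A Baire category proof of MTP and LIP]{A Baire category proof of the mass transference principle and the large intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass transference principle of Beresnevich and Velani and the large intersection property of Falconer are two standard ways to show that a $\limsup$ set is large. Y.~He combined them in a transference principle from balls to open sets, whose conclusion is a Hausdorff content bound in every ball for the critical dimension function.

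We give a short proof of He's theorem in its full generality. To a cover we attach one compact set, the support of the measure left uncovered. The $5r$-covering lemma shows that each open set defining the $\limsup$ set is dense in this compact set, and Baire's theorem finishes the proof. No Cantor set, mass distribution, Frostman lemma or net measure is needed. The same argument gives stability under countable intersections. As an application, we reach the critical exponent in He's principle from rectangles to small open sets.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

In this paper $(X,\dist)$ is a compact metric space with more than one point. Given open sets $E_n\subset X$, we want to bound from below the size of
\[\limsup_{n\to\infty}E_n=\bigcap_{k\ge1}\bigcup_{n\ge k}E_n.\]
Sets of well-approximable points have this form, and two general tools are available for them. The mass transference principle (MTP) of Beresnevich and Velani \cite{BV06} gives their Hausdorff measure when suitable enlargements of the $E_n$ cover almost every point infinitely often. Falconer's large intersection property \cite{Fal94} gives a dimension bound that survives countable intersections. He \cite{He24} obtained both conclusions from a single statement about Hausdorff content.

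Our aim is a short and elementary proof of that statement. We first fix notation, which agrees with \cite{He24}, and then review the existing proofs.

Balls are open and come with a centre and a radius $r(B)$. The concentric ball of radius $t\,r(B)$ is $tB$, and $|S|$ is the diameter of a set $S$. A \emph{dimension function} is a continuous nondecreasing function $f\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For $0<\eta\le\infty$, put
\[\Hm^f_\eta(S)=\inf\Big\{\sum_if(|D_i|):\text{the balls $D_i$ cover $S$ and }|D_i|\le\eta\Big\},\]
where covers are at most countable. Then $\hc^f$ is the \emph{Hausdorff $f$-content} and $\Hm^f=\sup_{\eta>0}\Hm^f_\eta$ is the \emph{Hausdorff $f$-measure}. A superscript $s$ stands for $f(r)=r^s$. We write $f\preceq g$ if $f/g$ is monotonic and its limit at $0$ lies in $(0,\infty]$.

We fix a dimension function $g$, set $\mu=\Hm^g$, and assume that $\mu$ is \emph{$g$-Ahlfors regular}. This means that for some $C>1$ we have $g(2r)\le Cg(r)$ for all $r>0$, and
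\[C^{-1}g(r)\le\mu\big(B(x,r)\big)\le Cg(r)\qquad(x\in X,\ 0<r\le|X|).\]
Except in Section \ref{s:rect}, the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $X$, $f$ and $g$.

\subsection{MTP from balls to open sets}
For power functions $g$, the original principle reads as follows.

\begin{thm}[{\cite[Theorem 3]{BV06}}]\label{t:BV}
Suppose that $g(r)=r^\delta$, $f\preceq g$ and $r_n\to0$. If $\mu$-almost every point lies in infinitely many of the balls $B(x_n,f(r_n)^{1/\delta})$, then $\Hm^f(\limsup B(x_n,r_n))=\Hm^f(X)$.
\end{thm}

The proof in \cite{BV06} builds a Cantor set with levels and sub-levels, and puts a measure on it. Hussain and Simmons \cite{HS19} found a shorter proof, which still constructs a tree of balls and a measure. Koivusalo and Rams \cite{KR21} replaced the shrunk balls by arbitrary open sets and obtained a dimension bound, and Zhong \cite{Zh21} added the Hausdorff measure statement. Eriksson-Bique \cite{Er22} simplified the theory by proving a content bound for $\limsup$ sets in any complete metric space. As noted in \cite{He24}, his transference theorem has weaker hypotheses, but does not address full measure or large intersections.

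\subsection{MTP with large intersections}
Falconer's classes were extended to general dimension functions by Bugeaud \cite{Bu04} and to metric spaces by Negreira and Sequeira \cite{NS20}. Persson \cite{Pe19} proved a transference principle with a large intersection conclusion. The classes in these works are defined by bounds below the critical exponent or dimension function, so membership does not determine the critical Hausdorff measure.

He \cite{He24} reached the critical function itself, in two stages. The first bounds the content of $\bigcup_{n\ge k}E_n$ in a ball. It uses a Frostman lemma for Borel sets, the $K_{G,B}$-lemma of \cite{BV06}, and a measure spread over many separated layers of sets. The second passes to the intersection over $k$, by means of generalised dyadic cubes, net contents and the increasing sets lemma. Below, one density statement and Baire's theorem replace both stages.

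\section{Main results}\label{s:main}

\subsection{Large intersection property}
The class in question is the following.

\begin{defn}[{\cite[Definition 2.3]{He24}}]
A $G_\delta$-set $A\subset X$ belongs to $\scg^f(X)$ if, for some $c>0$, the inequality $\hc^f(A\cap B)>c\,\hc^f(B)$ holds for all balls $B$.
\end{defn}

We shall also need a condition on a single open set. It involves only some of the balls, and compares content with $\mu(B)$, which is usually much smaller than $\hc^f(B)$.

\begin{defn}
An open set $U\subset X$ is \emph{$f$-thick} if there is $c>0$ such that $\mu$-almost every point of $X$ lies in balls $B$ of arbitrarily small diameter satisfying
\begin{equation}\label{eq:good}
\hc^f(U\cap B)\ge c\,\mu(B).
\end{equation}
\end{defn}

\subsection{Statement of results}
We reprove He's transference principle together with his theorem on the class $\scg^f(X)$.

\begin{thm}[{\cite[Theorem 2.5]{He24}}]\label{t:MTP}
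Suppose that $f\preceq g$. Let $B_n$ be balls with $r(B_n)\to0$ and $\mu(\limsup B_n)=\mu(X)$. If the open sets $E_n\subset B_n$ satisfy
\[\hc^f(E_n)>c\,\mu(B_n)\qquad(n\ge1)\]
for some $c>0$, then $\limsup E_n\in\scg^f(X)$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.4]{He24}}]\label{t:LIP}
Suppose that $f\preceq g$. A countable intersection of members of $\scg^f(X)$ is again a member, and every member $A$ satisfies $\Hm^f(A)=\Hm^f(X)$.
\end{thm}

Both follow quickly from the next statement.

\begin{thm}\label{t:cover}
Suppose that $f\preceq g$, and let $A$ be the intersection of countably many $f$-thick open sets. Let $V$ be open, and let $\{D_i\}$ be balls that cover $A\cap V$ and satisfy $\sum_if(|D_i|)<\infty$. Then the closures $\overline{D_i}$ cover $\mu$-almost all of $V$. Moreover,
\begin{equation}\label{eq:content}
\hc^f(A\cap B)\gtrsim f(|B|)\quad\text{for every ball $B$},
\end{equation}
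and so $A\in\scg^f(X)$.
\end{thm}

\begin{rem}
The proofs of Theorems \ref{t:cover} and \ref{t:MTP} quote only the $5r$-covering lemma and Baire's theorem. They treat finite and infinite $\lim_{r\to0}f(r)/g(r)$ together. The Lebesgue density theorem is used once, for the measure statement in Theorem \ref{t:LIP} when this limit is finite.
\end{rem}

\begin{rem}
Several ingredients are not new. The closest predecessor in spirit is \cite{Er22}. To our recollection, the argument there also starts from a cover and finds a point of the $\limsup$ set outside it. Lemma \ref{l:union} is the classical covering argument behind weak type maximal inequalities. Together with Lemma \ref{l:ball}, it shows that covering almost all of an open set costs about as much as covering all of it. For Lebesgue measure and power functions, this is contained in Daviaud's work on essential Hausdorff content \cite[Theorem 2.6]{Da22}. Discarding finitely many members of a cover to leave a small tail is familiar from Vitali's covering theorem, and is also used in \cite[Lemma 3.2]{He24}. What we believe to be new is the use of Baire's theorem on the set $K$ of Section \ref{ss:K}, through Proposition \ref{p:dense}.
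\end{rem}

The method also applies to rectangles. For $1\le j\le d$, let $(X_j,\dist_j)$ be a compact metric space with a $\delta_j$-Ahlfors regular measure $m_j$. Give $X=\prod_jX_j$ the maximum metric and the measure $m=\prod_jm_j$.

\begin{thm}\label{t:rect}
Let $0<a_1\le\dots\le a_d$ and $R_n=\prod_jB(z_{n,j},r_n^{a_j})$, where $r_n\to0$ and $m(\limsup R_n)=m(X)$. Suppose that, for some $c,s>0$, the open sets $E_n\subset R_n$ satisfy
\[|E_n|\le r_n^{a_d}\quad\text{and}\quad\hc^s(E_n)>c\,m(R_n)\qquad(n\ge1).\]
Then $\limsup E_n\in\scg^s(X)$ and $\Hm^s(\limsup E_n)=\Hm^s(X)$.
\end{thm}

\begin{rem}
Under these hypotheses, \cite[Theorem 2.11]{He24} gives content bounds for exponents $t<s$, and the remark following it leaves the Hausdorff measure undetermined. Theorem \ref{t:rect} is not used in the other proofs.
\end{rem}

\section{Properties of covers}\label{s:covers}
In this section and the next, $f\preceq g$ is fixed.

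\subsection{Elementary estimates}
By regularity, $\mu$ is finite and doubling, points are null, and balls have positive measure and hence positive diameter. A ball $B=B(x,r)$ satisfies $|B|\le\min(2r,|X|)$ and $\overline B\subset B(x,2|B|)$. Therefore
\begin{equation}\label{eq:vol}
\mu(B)\asymp\mu(\overline B)\asymp g(|B|).
\end{equation}
Next,
\begin{equation}\label{eq:ratio}
\frac{g(r)}{f(r)}\lesssim\frac{g(R)}{f(R)}\qquad(0<r\le R\le|X|).
\end{equation}
This is clear if $f/g$ is nonincreasing. Otherwise $f/g$ lies between its positive limit at $0$ and its value at $|X|$, and \eqref{eq:ratio} holds again. Taking $R=|X|$ gives $g\lesssim f$ on $(0,|X|]$. With \eqref{eq:vol}, this shows that
\begin{equation}\label{eq:compare}
\mu(S)\lesssim\hc^g(S)\lesssim\hc^f(S)\qquad(S\subset X).
\end{equation}
Finally, for every ball $B$,
\begin{equation}\label{eq:dilate}
g(|15B|)\lesssim g(|B|)\quad\text{and}\quad f(|15B|)\lesssim f(|B|).
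\end{equation}
The first bound follows from \eqref{eq:vol} and doubling, and the second from the first and \eqref{eq:ratio}.

\begin{lem}[$5r$-covering lemma, {\cite[Theorem 1.2]{Hei01}}]\label{l:5r}
From any family of balls in $X$ with bounded radii one can select at most countably many disjoint balls whose fivefold dilates cover the union of the family.
\end{lem}

\subsection{The compact set attached to a cover}\label{ss:K}
Let $D_1,D_2,\dots$ be an at most countable family of balls with $\sum_if(|D_i|)<\infty$. For $S\subset X$, define
\[w(S)=\sum_{i:\,D_i\cap S\ne\emptyset}f(|D_i|).\]
Let $K$ be the support of the restriction of $\mu$ to $X\setminus\bigcup_i\overline{D_i}$. It is compact, possibly empty, and for every open set $V$,
\begin{equation}\label{eq:K}
V\cap K=\emptyset\quad\Longleftrightarrow\quad\mu\Big(V\setminus\bigcup_i\overline{D_i}\Big)=0.
\end{equation}
In particular, $K$ is disjoint from every $D_i$.

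\begin{lem}\label{l:ball}
If a ball $B$ is disjoint from $K$, then $f(|B|)\lesssim w(B)$.
\end{lem}
\begin{proof}
We may assume that every $D_i$ meeting $B$ has $|D_i|\le|B|$, since otherwise a single term of $w(B)$ suffices. As $B$ is open, it meets $\overline{D_i}$ only if it meets $D_i$. By \eqref{eq:K}, \eqref{eq:vol} and \eqref{eq:ratio},
\[g(|B|)\lesssim\mu(B)\le\sum_{D_i\cap B\ne\emptyset}\mu(\overline{D_i})\lesssim\sum_{D_i\cap B\ne\emptyset}g(|D_i|)\lesssim\frac{g(|B|)}{f(|B|)}\,w(B).\qedhere\]
\end{proof}

Bounds of this kind pass from balls to their unions.

\begin{lem}\label{l:union}
Let $h\in\{f,g\}$ and $\lambda>0$. If $S$ is the union of a family of balls $B$, each satisfying $h(|B|)\le\lambda w(B)$, then
\[\hc^h(S)\lesssim(1+\lambda)\,w(S).\]
\end{lem}
\begin{proof}
We may take all radii in the family to be at most $2|X|$. If a ball $B$ of the family meets some $D_i$ with $r(D_i)\ge r(B)$, then $B\subset3D_i$. Let $\mathcal F$ consist of the remaining balls. For $B\in\mathcal F$, every $D_i$ meeting $B$ lies in $3B$.

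Apply Lemma \ref{l:5r} to $\{3B:B\in\mathcal F\}$. We obtain $\mathcal F'\subset\mathcal F$ such that the balls $3B$, $B\in\mathcal F'$, are disjoint and the balls $15B$, $B\in\mathcal F'$, cover $\bigcup\mathcal F$. No $D_i$ meets two members of $\mathcal F'$, so $\sum_{B\in\mathcal F'}w(B)\le w(S)$. By \eqref{eq:dilate} and $h\lesssim f$,
\[\hc^h(S)\le\sum_{D_i\cap S\ne\emptyset}h(|3D_i|)+\sum_{B\in\mathcal F'}h(|15B|)\lesssim w(S)+\lambda w(S).\qedhere\]
\end{proof}

\section{Proof: MTP and large intersection property}\label{s:proof}

\subsection{Thick sets are dense in $K$}
Let $\{D_i\}$, $w$ and $K$ be as in Section \ref{ss:K}.

\begin{prop}\label{p:dense}
If $U$ is an $f$-thick open set, then $U\cap K$ is dense in $K$.
\end{prop}
\begin{proof}
Let $V$ be an open set with $V\cap U\cap K=\emptyset$. We must show that $V\cap K=\emptyset$.

Suppose that a ball $B\subset V$ satisfies \eqref{eq:good}. The open set $U\cap B$ is a union of balls disjoint from $K$. Lemma \ref{l:ball} and Lemma \ref{l:union} with $h=f$ therefore give
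\begin{equation}\label{eq:first}
c\,g(|B|)\lesssim\hc^f(U\cap B)\lesssim w(U\cap B)\le w(B).
\end{equation}
Now let $W\subset V$ be open. Since $U$ is $f$-thick, the balls $B\subset W$ satisfying \eqref{eq:good} cover almost all of $W$. By \eqref{eq:first}, Lemma \ref{l:union} applies to their union with $h=g$ and $\lambda\asymp c^{-1}$. With \eqref{eq:compare}, this yields
\begin{equation}\label{eq:second}
\mu(W)\lesssim(1+c^{-1})\,w(W).
\end{equation}
Take $W=V\setminus\bigcup_{i\le N}\overline{D_i}$, which meets no $D_i$ with $i\le N$. Then
\[\mu\Big(V\setminus\bigcup_i\overline{D_i}\Big)\le\mu(W)\lesssim(1+c^{-1})\sum_{i>N}f(|D_i|).\]
The right side tends to $0$ as $N\to\infty$, so $V\cap K=\emptyset$ by \eqref{eq:K}.
\end{proof}

\begin{rem}
The proposition would be false with $X\setminus\bigcup_iD_i$ in place of $K$, since that set may have isolated points outside $U$. Passing to the support removes all relatively open null pieces, and Lemma \ref{l:ball} shows that this does no harm.
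\end{rem}

\subsection{Proof of Theorem \ref{t:cover}}
Form $K$ from the given cover $\{D_i\}$ of $A\cap V$. By Proposition \ref{p:dense}, $A\cap K$ is a countable intersection of dense, relatively open subsets of the compact set $K$. By Baire's theorem it is dense in $K$. On the other hand $A\cap K\cap V=\emptyset$, because the $D_i$ cover $A\cap V$ and are disjoint from $K$. Hence $V\cap K=\emptyset$, which by \eqref{eq:K} is the first assertion.

When $V$ is a ball $B$, Lemma \ref{l:ball} now gives
\[f(|B|)\lesssim w(B)\le\sum_if(|D_i|).\]
Taking the infimum over covers proves \eqref{eq:content}. Since $A$ is a $G_\delta$-set, $f(|B|)>0$ and $f(|B|)\ge\hc^f(B)$, we conclude that $A\in\scg^f(X)$.\qed

\subsection{Proof of Theorem \ref{t:MTP}}
Put $U_k=\bigcup_{n\ge k}E_n$. For $n\ge k$ we have $\hc^f(U_k\cap B_n)\ge\hc^f(E_n)>c\,\mu(B_n)$. Almost every point lies in infinitely many $B_n$, and $|B_n|\to0$. So each $U_k$ is $f$-thick, and Theorem \ref{t:cover} applies to $\bigcap_kU_k=\limsup E_n$.\qed

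\subsection{Proof of Theorem \ref{t:LIP}}
Let $A\in\scg^f(X)$, with constant $c$. For every open $U\supset A$ and every ball $B$, \eqref{eq:compare} gives
\[\hc^f(U\cap B)>c\,\hc^f(B)\gtrsim c\,\mu(B),\]
so $U$ is $f$-thick. Thus every member of $\scg^f(X)$ is a countable intersection of $f$-thick open sets. The same is then true of a countable intersection of members, which therefore belongs to $\scg^f(X)$ by Theorem \ref{t:cover}.

For the measure statement, let $L=\lim_{r\to0}f(r)/g(r)$.

\noindent\textbf{Case 1:} $L=\infty$. Let $0<\eta\le|X|$, and let $\{D_i\}$ be balls covering $A$ with $|D_i|\le\eta$ and $\sum_if(|D_i|)<\infty$. Theorem \ref{t:cover} with $V=X$, followed by \eqref{eq:vol} and \eqref{eq:ratio}, gives
\[\mu(X)\le\sum_i\mu(\overline{D_i})\lesssim\frac{g(\eta)}{f(\eta)}\sum_if(|D_i|).\]
Hence $\Hm^f_\eta(A)\gtrsim\mu(X)f(\eta)/g(\eta)$. Letting $\eta\to0$, we get $\Hm^f(A)=\infty=\Hm^f(X)$.

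\noindent\textbf{Case 2:} $L<\infty$. Here $\Hm^f=L\mu$. By \eqref{eq:content}, every ball $B$ satisfies
\[L\mu(A\cap B)\ge\hc^f(A\cap B)\gtrsim f(|B|)\gtrsim\mu(B).\]
So $X\setminus A$ has $\mu$-density $1$ at no point. For a doubling measure, a Borel set has density $1$ at almost all of its points \cite[Theorem 1.8]{Hei01}. Therefore $\mu(X\setminus A)=0$, and $\Hm^f(A)=\Hm^f(X)$.\qed

\section{Application: MTP from rectangles at the critical exponent}\label{s:rect}
We prove Theorem \ref{t:rect}. Implied constants may now also depend on $c$, the $a_j$, the $m_j$ and $\sup_nr_n$. Put $\delta=\sum_j\delta_j$, $g(r)=r^\delta$ and $f(r)=r^s$. The measure $m$ is $\delta$-Ahlfors regular, and so is comparable to $\mu=\Hm^\delta$.

Replacing $a_j$ by $a_j/a_1$ and $r_n$ by $r_n^{a_1}$, we may assume that $a_1=1$. Then $\dist'=\max_j\dist_j^{1/a_j}$ is a metric, and $R_n$ is a $\dist'$-ball of radius $r_n$. We call $\dist'$-balls rectangles and dilate them in $\dist'$. Diameters and contents still refer to $\dist$. A rectangle of bounded radius $\rho$ has measure comparable to $\rho^\sigma$, where $\sigma=\sum_ja_j\delta_j$. The hypotheses give
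\[r_n^\sigma\lesssim\hc^s(E_n)\lesssim r_n^{sa_d}.\]
Since $r_n\to0$, it follows that $s\le\sigma/a_d\le\delta$. In particular $f\preceq g$.

The proof of Theorem \ref{t:cover} used thickness only through the conclusion of Proposition \ref{p:dense}. So it suffices to prove that conclusion for $U=\bigcup_{n\ge k}E_n$, and the measure statement will follow from Theorem \ref{t:LIP}. Let $\{D_i\}$, $w$ and $K$ be as in Section \ref{ss:K}, and let $W\subset V$ be open sets with $V\cap U\cap K=\emptyset$. The rectangles $R_n\subset W$ with $n\ge k$ cover almost all of $W$. For each of them $E_n$ is disjoint from $K$, so Lemmas \ref{l:ball} and \ref{l:union} give
\[\mu(15R_n)\lesssim\mu(R_n)\lesssim\hc^s(E_n)\lesssim w(R_n).\]
Each $D_i$ lies in a rectangle $Q_i$ of radius $\rho_i\asymp|D_i|^{1/a_d}$, and
\[\mu(3Q_i)\lesssim|D_i|^{\sigma/a_d}\lesssim|D_i|^s.\]

If one of these $R_n$ meets a $D_i$ with $\rho_i\ge r_n$, then $R_n\subset3Q_i$. For each of the others, every $D_i$ meeting $R_n$ lies in $3R_n$. Apply Lemma \ref{l:5r} in the metric $\dist'$ to the latter rectangles (compare \cite[Lemma 5.1]{WW21}). It selects $R_n$, $n\in I$, such that the $3R_n$ are disjoint and the $15R_n$ cover all of the latter rectangles. No $D_i$ meets two selected rectangles, so
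\[\mu(W)\le\sum_{D_i\cap W\ne\emptyset}\mu(3Q_i)+\sum_{n\in I}\mu(15R_n)\lesssim w(W)+\sum_{n\in I}w(R_n)\le2w(W).\]
This takes the place of \eqref{eq:second}. Choosing $W=V\setminus\bigcup_{i\le N}\overline{D_i}$ and letting $N\to\infty$ gives $V\cap K=\emptyset$, as required.\qed

\end{document}
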